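\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{{\cal M}}
\newcommand{\Mt}{\tilde{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Gt}{\tilde{\cal G}}
\newcommand{\R}{{\bf R}}
\newcommand{\Cc}{C_0^\infty}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\ \ $\Box$\medskip}

\begin{document}

\title{Quantum Mechanics on a Manifold and the Fundamental Group: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
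Morchio and Strocchi proved that the regular representations of the
Lie-Rinehart $C^*$-algebra of a manifold $\M$ are locally Schroedinger and
correspond bijectively to the unitary representations of $\pi_1(\M)$. We give
a short, self-contained proof. De Rham's compactly supported translations
reduce the local statement to the Stone-von Neumann theorem. The resulting
local identifications differ on overlaps by locally constant unitaries, and so
define a flat bundle. The proof uses no direct integrals, measurable cocycles
or path-ordered products, and assumes neither separability nor irreducibility.
\end{abstract}

\noindent Math.\ Sub.\ Class.: 81Q70, 81R15, 81R10

\section{Introduction}

For a particle in $\R^d$, kinematics is settled by the Stone-von Neumann
theorem \cite{vN,Ma}: up to multiplicity, positions and translations have only
one regular representation. A manifold $\M$ has no preferred translations, so
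one must decide which displacements are observable before asking how they can
be represented.

Segal \cite{Se} admitted all vector fields and assumed that the functions on
$\M$ generate a maximal abelian algebra. Landsman \cite{La} used Mackey's
theory for a locally compact group acting transitively on $\M$; the answer then
depends on the group. Doebner, \v S\v tov\'\i\v cek and Tolar \cite{Do} kept
all vector fields and worked with Hermitian bundles of finite rank with a
connection. Bundles associated with representations of the fundamental group
also arise in Landsman's quantization of multiply connected spaces \cite{La3}.

Morchio and Strocchi \cite{MS1} assume neither a preferred group nor a bundle.
Their observables are the smooth functions $\alpha$ and the momenta $T_v$ of
all compactly supported vector fields, subject to diffeomorphism covariance and
to the Lie-Rinehart relation
\begin{equation}\label{LRsym}
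T_{\alpha v}=\tfrac12(\alpha T_v+T_v\alpha).
\end{equation}
These data define a $C^*$-algebra $\A(\M)$. The main theorem of \cite{MS1} says
that its regular representations are locally Schroedinger, are determined by
their local restrictions, and are classified by the unitary representations of
$\pi_1(\M)$, through equivariant wave functions on the universal cover.

Their proof disintegrates the Hilbert space over $\M$, identifies the measure
class and the multiplicity, and describes the diffeomorphisms by a measurable
cocycle. The cocycle is trivialized locally, almost everywhere, by means of
cut-off translations which commute only on part of the space. It is then
reconstructed from ordered products along paths. The later treatment
\cite{MS3} starts from the same disintegration and again analyzes measurable
cocycles. We know of no other proof.

The purpose of this note is to prove the whole theorem without that machinery.
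There are three steps.

\smallskip\noindent
1) ({\bf Exact translations.}) A small ball $B\subset\M$ can be identified with
all of $\R^d$ in such a way that the coordinate vector fields extend smoothly
by zero to $\M$. Their flows give a true representation of $\R^d$, and the
Stone-von Neumann theorem identifies the states localized in $B$ with
$L^2(B,K)$, for some Hilbert space $K$.

\smallskip\noindent
2) ({\bf All momenta from $d$ of them.}) By eq.\,(\ref{LRsym}), every $T_v$
then acts on these states as in the Schroedinger representation.

\smallskip\noindent
3) ({\bf Constant overlaps.}) Two such identifications differ by an operator
which commutes with functions and with derivatives, and is therefore locally
constant. These operators are the transition functions of a flat bundle, whose
monodromy is the required representation of $\pi_1(\M)$. The same observation
determines all intertwiners.

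\smallskip
The translations in step 1 are those which de Rham introduced to regularize
currents \cite[Ch.\,III]{dR}. The proof of the Stone-von Neumann theorem
included below is the classical one by rank one operators, in the manner of
\cite{vN,Ri}. The idea of step 2, the passage between resolvents and generators
in Proposition \ref{dict}, and the model on the universal cover come from
\cite{MS1}. Our contribution is the use of de Rham's translations in this
problem, together with the gluing in step 3. No result of \cite{MS1} is assumed.

Sect.\,2 recalls the algebra, Sect.\,3 carries out steps 1 and 2, and Sect.\,4
contains step 3 and the main result, Theorem \ref{main}.

\section{The Lie-Rinehart $C^*$-algebra}

We recall the setting of \cite{MS1}, with the following {\bf Notations}:
\begin{description}\setlength{\itemsep}{0pt}
\item[$\M$] a connected smooth manifold of dimension $d$, with universal cover
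$\Mt$ and deck group $\pi_1(\M)$;
\item[$\Oo$] an open subset of $\M$ diffeomorphic to a ball;
\item[$\Cc(X),\ \Ll(X)$] the smooth complex functions and the smooth real
vector fields with compact support in an open set $X\subset\M$;
\item[$\Gt(\M)$] the universal covering group of the group generated by the
flows of $\Ll(\M)$;
\item[$g(\lambda v)$] the one parameter subgroup of $\Gt(\M)$ defined by
$v\in\Ll(\M)$;
\item[$L^2(X,K)$] the square integrable half-densities on $X$ with values in a
Hilbert space $K$, with scalar product antilinear in the first entry;
\item[$\Cc(X,K)$] the smooth, compactly supported elements of $L^2(X,K)$;
\item[$P_v$] $-i$ times the Lie derivative of half-densities; in any
coordinates, $P_v=-i(v+\frac12\dv v)$.
\end{description}
The group $\Gt(\M)$ is generated by the $g(\lambda v)$, and
$h\,g(\lambda v)\,h^{-1}=g(\lambda\,h_*v)$. It acts on $\Mt$ by lifting
isotopies, and this action commutes with $\pi_1(\M)$.

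Consider the unital $*$-algebra generated by $\Cc(\M)$, by unitaries $U(g)$,
$g\in\Gt(\M)$, and by elements $R_v$, $v\in\Ll(\Oo)$, for all $\Oo$. The
relations are
\begin{gather}
U(g)U(h)=U(gh),\qquad U(g)\,\alpha\,U(g)^*=\alpha\circ g^{-1},\label{cov}\\
R_v-R_v^*=2iR_vR_v^*=2iR_v^*R_v,\quad R_v^*=-R_{-v},\quad
U(g)R_vU(g)^*=R_{g_*v},\label{res}
\end{gather}
and, for real $\alpha\in\Cc(\Oo)$ and $v\in\Ll(\Oo)$,
\begin{equation}\label{LRres}
R_{\alpha v}\,\alpha-R_v
=R_{\alpha v}\,\bigl[\,i(1-\alpha)+\tfrac i2\,v(\alpha)\bigr]\,R_v .
\end{equation}
Write $U(\lambda v)=U(g(\lambda v))$. The algebra $\A(\M)$ is the completion
for the supremum of the $C^*$-seminorms in which
\begin{equation}\label{lim}
\lim_{\lambda\to0}\,
\bigl\|\,[\,i(U(\lambda v)-1)/\lambda-i\,]\,R_v^2-R_v\bigr\|=0 .
\end{equation}
A representation of $\A(\M)$ is thus a family of operators satisfying
eqs.\,(\ref{cov})--(\ref{lim}).\footnote{Eq.\,(\ref{lim}) survives the
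supremum. In a representation satisfying it, the operator in question vanishes
on $\ker R_v$. On $(\ker R_v)^\perp$ it makes $U(\lambda v)$ strongly
continuous, and the first paragraph of the proof of Proposition \ref{dict}
gives the uniform bound $|\lambda|/2$.}
We denote the operators by the same letters as the generators. Always
$\|\alpha\|\le\sup|\alpha|$, because for $c>\sup|\alpha|$ the function
$(c^2-|\alpha|^2)^{1/2}$ belongs to $\Cc(\M)+{\bf C}1$. The local algebra
$\A(\Oo)$ is generated by the $\alpha$, $U(\lambda v)$, $R_v$ with
$\alpha\in\Cc(\Oo)$ and $v\in\Ll(\Oo)$.

\section{Local form of the regular representations}

For a representation on $\Hh\neq0$ and an open set $X\subset\M$, let $\Hh(X)$
be the closed span of $\Cc(X)\Hh$.

\begin{Definition}\label{reg}
A representation of $\A(\M)$ is {\bf regular} if

\noindent i) $U(\lambda v)$ is strongly continuous in $\lambda$, and in $v$ for
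the $C^\infty$ topology;

\noindent ii) the self-adjoint generators $T_v$, $U(\lambda v)=e^{-i\lambda
T_v}$, have a common dense domain $D$, invariant under all $\alpha$ and $U(g)$,
on which they represent the Lie algebra $\Ll(\M)$; in particular $T_v$ is
linear in $v$ on $D$;

\noindent iii) every $R_v$ is injective, and $\Hh(\M)=\Hh$.
\end{Definition}

The last condition excludes summands on which $\Cc(\M)$ vanishes, as is
intended in \cite{MS1}. We return to it at the end of Sect.\,4.

We shall use the standard fact that a dense subspace of the domain of a
self-adjoint operator $T$, invariant under $e^{-i\lambda T}$, is a core for $T$
\cite[Theorem VIII.10]{RS}. Thus $D$ is a core for every $T_v$. The resolvents
can now be eliminated.

\begin{Proposition}\label{dict}
Let a $*$-representation of $\Cc(\M)$ and unitaries $U(g)$ satisfy
eq.\,(\ref{cov}) and conditions i), ii). They extend to a representation of
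$\A(\M)$ with injective $R_v$ if and only if, on $D$,
\begin{equation}\label{LR}
T_{\alpha v}=\alpha T_v-\tfrac i2\,v(\alpha)
\qquad\mbox{for all real }\alpha\in\Cc(\M),\ v\in\Ll(\M).
\end{equation}
In that case $R_v=(T_v-i)^{-1}$.
\end{Proposition}

\Pf An injective $R_v$ satisfying eq.\,(\ref{res}) is normal, so it has dense
range. Eq.\,(\ref{lim}) gives $(T_v-i)R_v^2=R_v$. Hence $R_v=(T_v-i)^{-1}$ on
that range, and so everywhere. Conversely, these resolvents satisfy
eq.\,(\ref{res}), and by the spectral theorem the norm in eq.\,(\ref{lim}) is
at most $|\lambda|/2$.

For $\xi\in D$, the difference of the two sides of eq.\,(\ref{LRres}) maps
$(T_v-i)\xi$ to
$$R_{\alpha v}\,\bigl[\,\alpha T_v-\tfrac i2v(\alpha)-T_{\alpha v}\bigr]\,\xi .$$
Since $(T_v-i)D$ is dense, eq.\,(\ref{LRres}) is equivalent to eq.\,(\ref{LR})
for $\alpha$ and $v$ supported in a common $\Oo$. This case implies the general
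one. By a partition of unity we may assume $v\in\Ll(\Oo)$. Take a real
$\chi\in\Cc(\Oo)$ equal to $1$ near $\supp v$. Then $T_v=T_{\chi v}=\chi T_v$,
and $T_{\alpha v}=T_{(\alpha\chi)v}=\alpha T_v-\frac i2v(\alpha)$. \qed

Differentiating eq.\,(\ref{cov}) gives $[T_v,\alpha]=-i\,v(\alpha)$ on $D$, so
eq.\,(\ref{LR}) is another way of writing eq.\,(\ref{LRsym}).

\begin{Definition}\label{chart}
A {\bf Schroedinger chart} of a regular representation over an open set $B$ is
an isometry $J:L^2(B,K)\to\Hh$, with range $\Hh(B)$, such that for all
$\alpha\in\Cc(\M)$, $v\in\Ll(\M)$ and $\varphi\in\Cc(B,K)$ the vector
$J\varphi$ is in the domain of $T_v$ and
\begin{equation}\label{ch}
\alpha\,J\varphi=J\,\alpha\varphi,\qquad T_v\,J\varphi=J\,P_v\varphi .
\end{equation}
\end{Definition}

\begin{Theorem}\label{local}
A regular representation has a Schroedinger chart over some neighbourhood of
each point of $\M$.
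\end{Theorem}

The proof rests on two classical lemmas, which we prove in the form needed.

\begin{Lemma}[de Rham]\label{deRham}
Each point of $\M$ has an open neighbourhood $B$ and a diffeomorphism
$x:B\to\R^d$ such that the fields $e_j=\partial/\partial x_j$, extended by
zero, belong to $\Ll(\M)$.
\end{Lemma}

\Pf Choose coordinates $y$ centred at the point, whose range contains the
closed unit ball. Put $B=\{|y|<1\}$ and $x=e^{1/(1-|y|^2)}\,y$. This is a
bijection onto $\R^d$, since $re^{1/(1-r^2)}$ increases from $0$ to $\infty$ on
$[0,1)$. Its Jacobian matrix and the inverse matrix are
$$
e^{1/(1-|y|^2)}\Bigl(1+\frac{2\,yy^T}{(1-|y|^2)^2}\Bigr),\qquad
e^{-1/(1-|y|^2)}\Bigl(1-\frac{2\,yy^T}{1+|y|^4}\Bigr).
$$
The columns of the second matrix are the components of the $e_j$. They are the
standard bump function times functions which are smooth on $\R^d$. \qed

\begin{Lemma}[Stone, von Neumann]\label{SvN}
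Let $\rho$ be a $*$-representation of $\Cc(\R^d)$ on $\Hh$, bounded by the sup
norm. Let $\tau$ be a strongly continuous unitary representation of $\R^d$ with
$\tau(a)\rho(\varphi)\tau(-a)=\rho(\varphi_a)$, where
$\varphi_a(x)=\varphi(x-a)$. Then there is an isometry $J:L^2(\R^d,K)\to\Hh$,
onto the closed span of $\rho(\Cc(\R^d))\Hh$, with
$\rho(\alpha)J\varphi=J\alpha\varphi$ and $\tau(a)J\varphi=J\varphi_a$.
\end{Lemma}

\Pf For $\varphi,\psi\in\Cc(\R^d)$ put
$$
\theta(\varphi,\psi)=\int\rho(\varphi)\,\tau(a)\,\rho(\bar\psi)\,da
=\int\rho(\varphi\,\bar\psi_a)\,\tau(a)\,da .
$$
The integrand is strongly continuous and has compact support. Directly from the
definition, $\theta(\varphi,\psi)^*=\theta(\psi,\varphi)$ and
\begin{equation}\label{th}
\rho(\alpha)\,\theta(\varphi,\psi)=\theta(\alpha\varphi,\psi),\qquad
\tau(a)\,\theta(\varphi,\psi)=\theta(\varphi_a,\psi).
\end{equation}
Therefore
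$$
\theta(\varphi,\psi)\,\theta(\varphi',\psi')
=\int\theta\bigl(\varphi\,(\bar\psi\varphi')_a\,,\psi'\bigr)\,da
=(\psi,\varphi')\;\theta(\varphi,\psi').
$$
Fix $h\in\Cc(\R^d)$ of $L^2$ norm one, and let $K$ be the range of the
orthogonal projection $\theta(h,h)$. By the product rule,
$J(\varphi\otimes k)=\theta(\varphi,h)k$ defines an isometry. By
eq.\,(\ref{th}) it has the required intertwining properties, and its range lies
in the stated span.

The range contains every vector
$\theta(\varphi,\psi)\xi=J(\varphi\otimes\theta(h,\psi)\xi)$. So if $\eta$ is
orthogonal to it, then $\theta(\varphi,\psi)\eta=0$ for all $\varphi,\psi$.
Multiplying both $\varphi$ and $\psi$ by $e^{ip\cdot x}$ multiplies the
integrand by $e^{ip\cdot a}$. Hence the continuous function
$a\mapsto\rho(\varphi\bar\psi_a)\tau(a)\eta$ has zero Fourier transform, and at
$a=0$ we get $\rho(\varphi\bar\psi)\eta=0$. Every test function has the form
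$\varphi\bar\psi$, so $\eta$ is orthogonal to $\rho(\Cc(\R^d))\Hh$. \qed

\noindent{\em Proof of Theorem \ref{local}.}
Identify $B$ with $\R^d$ as in Lemma \ref{deRham}. The fields $e_j$ commute on
all of $\M$, so the flow of each preserves the others, and the groups
$g(\lambda e_j)$ commute in $\Gt(\M)$. By eq.\,(\ref{cov}), Lemma \ref{SvN}
applies to the given representation of $\Cc(B)$ and to
$\tau(a)=\prod_jU(a_je_j)$. It gives an isometry $J$ onto $\Hh(B)$.
Differentiating in $a$, we find $T_{e_j}J\varphi=-iJ\partial_j\varphi$ for all
$\varphi\in\Cc(B,K)$.

Given $\varphi$, take a real $\chi\in\Cc(B)$ equal to $1$ near $\supp\varphi$.
For $\alpha\in\Cc(\M)$ we have
$\alpha J\varphi=\alpha\chi J\varphi=J\alpha\varphi$. For $v\in\Ll(\M)$, write
$\chi v=\sum_jf_je_j$ with real $f_j\in\Cc(B)$. Two applications of
eq.\,(\ref{LR}) give, for $\xi\in D$,
\begin{align*}
(J\varphi,T_v\xi)=(J\varphi,T_{\chi v}\xi)
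&=\sum_j\bigl(J\varphi,\,[\,f_jT_{e_j}-\tfrac i2(\partial_jf_j)\,]\,\xi\bigr)\\
&=\sum_j\bigl(J[-i\partial_j(f_j\varphi)+\tfrac i2(\partial_jf_j)\varphi\,],\,
\xi\bigr)=(JP_v\varphi,\xi).
\end{align*}
Since $D$ is a core for the self-adjoint operator $T_v$, this proves
eq.\,(\ref{ch}). \qed

\section{Classification by the fundamental group}

One lemma serves both to glue the charts and to compare representations. Call a
bounded operator $S:\Hh\to\Hh'$ a {\em local intertwiner} between two
representations if it intertwines their restrictions to every $\A(\Oo)$.

\begin{Lemma}\label{const}
Let $J:L^2(B,K)\to\Hh$ and $J':L^2(B',K')\to\Hh'$ be Schroedinger charts of two
regular representations, and let $S$ be a local intertwiner. Then there is a
locally constant function $s$ on $B\cap B'$, whose values are bounded operators
$K\to K'$, such that for all $\varphi,\varphi'$
$$(J'\varphi',SJ\varphi)=\int_{B\cap B'}(\varphi',s\,\varphi)_{K'} .$$
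\end{Lemma}

\Pf Fix $k\in K$ and $k'\in K'$, and define an operator $A$ on $L^2(\M)$ by
$$(\psi,A\varphi)=\bigl(J'(\psi|_{B'}\otimes k'),\,SJ(\varphi|_B\otimes k)\bigr).$$
By eq.\,(\ref{ch}), $A$ commutes with every $\Cc(\Oo)$, hence with $\Cc(\M)$.
It is therefore multiplication by a function $u$, which vanishes outside
$B\cap B'$ and satisfies $|u|\le\|S\|\,\|k\|\,\|k'\|$.

For $v\in\Ll(\Oo)$, $S$ intertwines the groups $U(\lambda v)$, hence their
generators. For smooth $\varphi,\psi$ with compact support in $B\cap B'$,
eq.\,(\ref{ch}) then gives
$$0=(\psi,uP_v\varphi)-(P_v\psi,u\varphi)=-i\int u\,\dv(\bar\psi\varphi\,v).$$
Locally, $\bar\psi\varphi\,v$ can be any test function times any coordinate
field. So the distributional derivatives of $u$ vanish on $B\cap B'$, and $u$
has a unique locally constant representative there. Its value at $x$ is a
bounded sesquilinear form in $k',k$, which defines $s(x)$. \qed

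A {\em flat Hilbert bundle} is a bundle with locally constant unitary
transition functions. A unitary representation $\sigma$ of $\pi_1(\M)$ on $K$
defines one, namely $E_\sigma=\Mt\times_{\pi_1(\M)}K$. Every flat Hilbert
bundle is of this form. Indeed, with the discrete topology on its fibres it is
a covering of $\M$, so its pull-back to the simply connected $\Mt$ is trivial.
The locally constant sections of the pull-back form the space $K$, and the deck
transformations act on it by $\sigma$. Likewise, a locally constant bundle map
$E_\sigma\to E_{\sigma'}$ lifts to a constant equivariant map, that is, to an
intertwiner of $\sigma$ and $\sigma'$.

Let $\Hh_\sigma$ be the space of square integrable half-densities on $\M$ with
values in $E_\sigma$, and $D_\sigma$ the subspace of smooth ones with compact
support. Their elements are $K$-valued half-densities on $\Mt$ with
$\psi(\gamma\tilde x)=\sigma(\gamma)\psi(\tilde x)$, $\gamma\in\pi_1(\M)$. Let
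$\Cc(\M)$ act by multiplication and $\Gt(\M)$ by push-forward. In terms of a
smooth positive density $\mu$ on $\M$, with $x$ the projection of $\tilde x$,
\begin{equation}\label{model}
(\alpha\psi)(\tilde x)=\alpha(x)\psi(\tilde x),\qquad
(U(g)\psi)(\tilde x)=\psi(g^{-1}\tilde x)\,
\Bigl[\frac{d\mu(g^{-1}x)}{d\mu(x)}\Bigr]^{1/2}.
\end{equation}

\begin{Proposition}\label{exist}
Eq.\,(\ref{model}) defines a regular representation $\pi_\sigma$ of $\A(\M)$.
Let $\pi_S$ be the {\bf Schroedinger representation} on $L^2(\M)$, given by the
trivial one dimensional $\sigma$. For every $\sigma$ and every $\Oo$, the
restrictions of $\pi_\sigma$ and $\pi_S\otimes1_K$ to $\A(\Oo)$ are unitarily
equivalent.
\end{Proposition}

\Pf The $U(g)$ are unitary and satisfy eq.\,(\ref{cov}). The domain $D_\sigma$
is dense and invariant. On it $U(\lambda v)$ is differentiable in $\lambda$,
and $T_v=P_v$ in each flat trivialization. The Lie relations and
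eq.\,(\ref{LR}) are identities for the Lie derivative. For
$\varphi\in D_\sigma$, differentiating $U((\lambda-t)w)\,U(tv)\varphi$ in $t$
gives
$$\|U(\lambda w)\varphi-U(\lambda v)\varphi\|
\le|\lambda|\sup_{|t|\le|\lambda|}\|P_{w-v}\,U(tv)\varphi\| .$$
The sections $U(tv)\varphi$ have a common compact support and are bounded in
$C^1$, so the right side tends to zero as $w\to v$. Clearly
$\Hh_\sigma(\M)=\Hh_\sigma$, and Proposition \ref{dict} now gives a regular
representation.

Since $\Oo$ is simply connected, $E_\sigma$ has a flat trivialization over it,
in which $\A(\Oo)$ acts as in $\pi_S\otimes1_K$. On sections over
$\M\setminus\Oo$ it acts by the scalars $\alpha=0$, $U(\lambda v)=1$, $R_v=i$.
Extending the trivialization to $\M\setminus\Oo$ in any Borel unitary way gives
the equivalence. \qed

\begin{Theorem}[Morchio, Strocchi]\label{main}\mbox{}

\noindent a) Every regular representation of $\A(\M)$ is unitarily equivalent
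to some $\pi_\sigma$. In particular, it is locally Schroedinger: on each
$\A(\Oo)$ it is equivalent to a multiple of $\pi_S$.

\noindent b) The local intertwiners from $\pi_\sigma$ to $\pi_{\sigma'}$ are
exactly the maps $\psi\mapsto s\psi$, with $s$ an intertwiner from $\sigma$ to
$\sigma'$. They intertwine all of $\A(\M)$.

\noindent c) The map $\sigma\mapsto\pi_\sigma$ induces a bijection between the
equivalence classes of unitary representations of $\pi_1(\M)$ and those of
regular representations of $\A(\M)$, and $\pi_\sigma$ is irreducible if and
only if $\sigma$ is. A regular representation is determined by its restrictions
to the algebras $\A(\Oo)$.
\end{Theorem}

\Pf a) By Theorem \ref{local}, $\M$ is covered by open sets $B_n$ carrying
charts $J_n:L^2(B_n,K_n)\to\Hh$. Lemma \ref{const} with $S=1$ gives locally
constant functions $c_{mn}$ such that
\begin{equation}\label{overlap}
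(J_m\varphi',J_n\varphi)=\int_{B_m\cap B_n}(\varphi',c_{mn}\varphi)_{K_m}.
\end{equation}
In particular $c_{nn}=1$ and $c_{mn}^*=c_{nm}$. If
$\varphi\in\Cc(B_m\cap B_n,K_n)$, then $J_n\varphi$ lies in $\Hh(B_m)$, which is
the range of $J_m$. Hence
$$J_n\varphi=J_mJ_m^*J_n\varphi=J_m\,c_{mn}\varphi .$$
On triple overlaps this gives $c_{lm}c_{mn}=c_{ln}$, and the case $l=n$ shows
that $c_{mn}$ is unitary. The $c_{mn}$ are thus the transition functions of a
flat Hilbert bundle $E_\sigma$.

Each $\varphi\in D_\sigma$ is a finite sum of sections $\varphi_n$ supported in
$B_n$, which we read in the corresponding trivializations. The right side of
eq.\,(\ref{overlap}) is the scalar product of $\Hh_\sigma$. Therefore
$$J\varphi=\sum_nJ_n\varphi_n$$
is well defined and extends to an isometry $\Hh_\sigma\to\Hh$. Its range
contains every $\Hh(B_n)$, hence $\Hh(\M)=\Hh$, so $J$ is unitary. By
eq.\,(\ref{ch}), $\alpha J=J\alpha$ and $T_vJ=JP_v$ on $D_\sigma$. Since
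$D_\sigma$ is a core for the generators of $\pi_\sigma$, $J$ intertwines the
self-adjoint generators. It then intertwines the $R_v$ and the $U(\lambda v)$,
which together with $\Cc(\M)$ generate $\A(\M)$. The local statement follows
from Proposition \ref{exist}.

b) Flat trivializations over $\Oo$ are Schroedinger charts of $\pi_\sigma$ and
$\pi_{\sigma'}$. A local intertwiner $S$ commutes with $\Cc(\Oo)$, so it maps
$\Hh_\sigma(\Oo)$ into $\Hh_{\sigma'}(\Oo)$. By Lemma \ref{const} it acts there
as a constant operator $K\to K'$. Since this holds for every $\Oo$, $S$ is a
locally constant bundle map, and so comes from an intertwiner $s$. Conversely,
$\psi\mapsto s\psi$ intertwines the operators (\ref{model}), hence also the
resolvents.

c) The correspondence in b) is bijective and respects products and adjoints. It
therefore matches unitary equivalences with unitary equivalences, and the
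commutant of $\pi_\sigma$ with that of $\sigma$. With a), this proves the first
sentence. Finally, if two regular representations on $\Hh$ agree on every
$\A(\Oo)$, the identity is a local intertwiner, and by a) and b) they agree on
$\A(\M)$. \qed

In particular, on a simply connected manifold every regular representation is a
multiple of $\pi_S$.

We close with two comments on Definition \ref{reg}. First, the proof of a) uses
from i) and ii) only the continuity in $\lambda$, the invariant domain and the
linearity of $v\mapsto T_v$. It does not use the commutators of the momenta, or
the continuity in $v$, whose redundancy was noted in \cite{MS2}.

Second, the literal wording of iii) in \cite{MS1} asks only that $\Cc(\M)$ act
nontrivially. This implies $\Hh(\M)=\Hh$ if the representation is irreducible
or $\M$ is compact. In general, the proof of a) applies unchanged and
identifies the part on $\Hh(\M)$ with some $\pi_\sigma$. Let $\eta\perp\Hh(\M)$,
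and let $\chi\in\Cc(\M)$ be real and equal to $1$ near $\supp v$. By
eq.\,(\ref{LR}), $(\eta,T_v\xi)=(\eta,\chi T_v\xi)=0$ for all $\xi\in D$, so
$T_v\eta=0$. The remaining summand is therefore a multiple of the character
$\alpha=0$, $U(g)=1$, $R_v=i$, which the condition is meant to exclude.

\end{document}
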